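\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\eopt}{\epsilon^{\star}}
\newcommand{\elin}{\epsilon^{\star}_{\mathrm{lin}}}
\newcommand{\erc}{\epsilon_{\mathrm{rc}}}
\newcommand{\Rcr}{R_{\mathrm{cr}}}

\begin{document}

\title{\huge Coding over the Binary Erasure Channel:\\
The Random-Coding Bound is Tight\\ and Linear Codes are Not Optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest error probability of block codes over the binary erasure channel is determined asymptotically, constant factor included, at every rate above the critical rate. At a fixed error probability, the logarithm of the largest code size is determined up to a vanishing additive term. In both regimes the optimum is attained by independent uniform codewords with maximum-likelihood decoding. The minimax meta-converse bound is therefore loose by an explicit constant. The performance of the best linear code is also determined, and it is strictly worse than the optimum. The results rest on a sharp bound on the number of distinct projections of a binary code onto a random set of coordinates. The bound also applies to erasure quantization, and to joint source-channel coding over every binary-input symmetric channel that has both erased and noiseless outputs.
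\end{abstract}

\section{Introduction}

The performance of the best block code of a given length and size is studied from two sides. Achievability bounds average the error probability over a random ensemble, and converse bounds replace the code by a simpler object. For the binary erasure channel (BEC) the two sides have been close since Elias~\cite{Elias} showed that they have the same exponent between the critical rate and capacity. At a fixed error probability, Polyanskiy, Poor and Verd\'u~\cite{PPV} found the logarithm of the largest code size up to a bounded term. Later work covers wide classes of channels. Altu\u{g} and Wagner~\cite{AW} obtained the order of the error probability of symmetric channels above the critical rate, Moulin~\cite{Moulin} located the logarithm of the code size within a few nats, and Honda~\cite{Honda} computed the exact asymptotics of random coding. In these results a constant still separates achievability from converse. For the BEC it was not known, to our knowledge, which side is responsible for it.

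On the converse side, the reference is the meta-converse bound of~\cite{PPV}. Vazquez-Vilar, Tauste Campo, Guill\'en i F\`abregas and Martinez~\cite{VTGM} proved that this bound is exact for each fixed code. All the loss thus arises in one step, in which the distribution induced by a code is relaxed to an arbitrary input distribution. The relaxed bound is a linear program~\cite{Matthews,EF}, and Polyanskiy~\cite{Pol13} solved it for the BEC. It is attained by generalized perfect codes, which for erasure channels include maximum-distance separable codes~\cite{VGV}. Binary codes of this last kind exist only in trivial cases, but that fact does not say how closely the bound can be approached. Barman and Fawzi~\cite{BF} showed that the relaxation overestimates the probability of correct decoding by at most a factor $e/(e-1)$ on any channel.

On the achievability side, it is natural to expect algebraic structure to help. Whether linear codes are as good as the best codes is a question that goes back to Slepian~\cite{Slepian}. For the BEC, Lin, Moser and Chen~\cite{LMC} found nonlinear codes that outperform linear ones when the number of codewords is small. A related problem in extremal set theory points in the other direction. Alon, Sivashankar and Zhu~\cite{ASZ} considered $2^m$ binary words of length $n$, with $m$ and $n-m$ large, and showed that linear codes asymptotically maximize the number of $m$-sets of coordinates on which all patterns appear.

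In this work we close the gap for the BEC. We show that no binary code has, on average, appreciably more distinct projections than a list of independent uniform words. As a result, the error probability of random coding is asymptotically equal to that of the best code at all rates above the critical rate. For erasure probability $\delta$ and error probability $\epsilon=\Phi(z)$, where $\Phi$ is the standard normal distribution function, the largest code size satisfies
\begin{equation}
\log_2 M^\star(n,\epsilon)=n(1-\delta)+z\sqrt{n\delta(1-\delta)}+\frac{2\delta-1}{6}(z^2-1)+0.60994\ldots+o(1),
\end{equation}
up to an explicit periodic term of amplitude less than $2\cdot10^{-7}$. We also find the exact asymptotics of the best linear code, for which the constant is $1/2$ before rounding down to an integer dimension. The proof replaces the coordinates of the code by independent bits, one at a time. In this it follows the interpolation method of statistical physics~\cite{FL,Montanari}, where the symmetry of binary variables also provides a sign. The sign is obtained here from a counting argument reminiscent of Talagrand's positivity principle~\cite{Talagrand}. Our results do not cover the binary symmetric channel, nor the constant factor at or below the critical rate.

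Section~\ref{sec:bec} describes the problem and recalls the known bounds. Section~\ref{sec:main} gives the projection bound and its consequences for general and linear codes. Section~\ref{sec:connections} relates them to earlier converse results and extends them to other problems. The remaining proofs are collected in the appendices.

\section{The Binary Erasure Channel}\label{sec:bec}

A code is a list $\Cc=(x_1,\ldots,x_M)$ of words in $\{0,1\}^n$, with repetitions allowed. Messages are equiprobable unless stated otherwise. The channel erases each symbol independently with a fixed probability $\delta\in(0,1)$. We write $L$ for the number of unerased symbols, which is binomial with parameters $(n,1-\delta)$, and $p_m\triangleq\Pr[L=m]$. The function $\log$ has base $2$.

For $S\subseteq\{1,\ldots,n\}$, let $\Cc_S$ be the set of distinct restrictions of the codewords to $S$. Taking $S$ uniform among the sets of size $m$, we define
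\begin{equation}
\kappa_m(\Cc)\triangleq 2^{-m}\,\EE|\Cc_S|,\qquad \lambda_m\triangleq M2^{-m}.
\end{equation}
Thus $\kappa_m(\Cc)$ is the average fraction of patterns that the code covers on $m$ coordinates. For a channel law $W$, the smallest probability of error of the code is $1-\frac1M\sum_y\max_v W(y|x_v)$; see~\cite[Sec.~III]{VTGM}. For the BEC this becomes
\begin{equation}\label{eqn:error}
\bar\epsilon(\Cc)=\sum_m p_m\,e_m(\Cc),\qquad e_m(\Cc)\triangleq1-\frac{\kappa_m(\Cc)}{\lambda_m}.
\end{equation}
We denote by $\eopt(n,M)$ the minimum of $\bar\epsilon(\Cc)$ over all codes, and by $M^\star(n,\epsilon)$ the largest $M$ with $\eopt(n,M)\le\epsilon$.

Counting patterns and codewords shows that
\begin{equation}\label{eqn:trivial}
\kappa_m(\Cc)\le\min\{1,\lambda_m\},
\end{equation}
and hence that
\begin{equation}\label{eqn:mc}
\eopt(n,M)\ge\EE\bigl[(1-1/\lambda_L)^+\bigr].
\end{equation}
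This is the converse of~\cite[Th.~38]{PPV}, and it equals the minimax meta-converse bound~\cite{Pol13}. In the other direction, independent uniform codewords cover on average a fraction $1-(1-2^{-m})^M\ge1-e^{-\lambda_m}$ of the patterns. This gives the random-coding bound
\begin{equation}\label{eqn:rc}
\eopt(n,M)\le\erc(n,M)\triangleq\EE\bigl[h(\lambda_L)\bigr],\qquad
h(\lambda)\triangleq1-\frac{1-e^{-\lambda}}{\lambda}.
\end{equation}
The function $h$ is increasing and satisfies $h(\lambda)\le\min\{1,\lambda\}$. The bounds \eqref{eqn:mc} and \eqref{eqn:rc} have the same exponent above the critical rate
\begin{equation}
\Rcr\triangleq\frac{1-\delta}{1+\delta}.
\end{equation}

\section{Optimal Codes}\label{sec:main}

The following theorem replaces \eqref{eqn:trivial} by the value attained by a random code.

\begin{theorem}\label{thm:main}
Let $\Cc$ be any binary code of length $n$ and let $m<n$. For all positive integers $u,T$ with $u+T\le m$,
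\begin{equation}\label{eqn:main}
\kappa_m(\Cc)\le1-e^{-\lambda_m}+\sqrt{\frac{T}{u}}+2^{-T}+\frac{T(u+T)}{2(n-m)}.
\end{equation}
In particular, there is an absolute constant $c$ such that, whenever $\ell\triangleq\min\{m,n-m\}\ge2$,
\begin{equation}\label{eqn:main-asym}
\kappa_m(\Cc)\le1-e^{-\lambda_m}+c\,\ell^{-1/3}\log\ell .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:proof}.
\end{IEEEproof}

The error term depends neither on the code nor on its size. Together with the random code of Section~\ref{sec:bec}, the theorem determines $\max_{\Cc}\kappa_m(\Cc)$ up to $o(1)$ as $\ell\to\infty$. Substitution in \eqref{eqn:error} shows that the random-coding bound is tight.

\begin{theorem}\label{thm:bec}
As $n\to\infty$, uniformly in $M$,
\begin{equation}\label{eqn:bec-add}
\eopt(n,M)=\erc(n,M)+O\bigl(n^{-2/3}\sqrt{\log n}\bigr).
\end{equation}
Moreover, for every $R>\Rcr$, uniformly over $M\ge2^{nR}$,
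\begin{equation}\label{eqn:bec-ratio}
\frac{\eopt(n,M)}{\erc(n,M)}\to1 .
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{apx:bec}.
\end{IEEEproof}

Near capacity, multiplying $M$ by a constant changes $\erc(n,M)$ by an amount of order $n^{-1/2}$. The remainder in \eqref{eqn:bec-add} is smaller than that, so it fixes the constant term of $\log M^\star(n,\epsilon)$. To write this term, let $\mathsf E$ be a unit exponential variable and $\mathsf U$ an independent uniform variable on $[0,1]$, and define
\begin{equation}\label{eqn:omega}
\xi\triangleq\log\frac{\mathsf E}{\mathsf U},\qquad
\omega(x)\triangleq\EE\Bigl[\tfrac12-\mathrm{frac}(x-\xi)\Bigr],
\end{equation}
where $\mathrm{frac}$ denotes the fractional part. For $\epsilon\in(0,1)$ and $z=\Phi^{-1}(\epsilon)$, we set
\begin{equation}\label{eqn:kn}
k_n\triangleq n(1-\delta)+z\sqrt{n\delta(1-\delta)}+\frac{2\delta-1}{6}(z^2-1).
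\end{equation}

\begin{corollary}\label{cor:size}
For every $\epsilon\in(0,1)$,
\begin{equation}\label{eqn:size}
\log M^\star(n,\epsilon)=k_n+(1-\gamma)\log e-\omega\bigl(\log M^\star(n,\epsilon)\bigr)+o(1),
\end{equation}
where $\gamma$ is Euler's constant. The function $\omega$ has period one, and $|\omega|<2\cdot10^{-7}$ and $|\omega'|<2\cdot10^{-6}$. Hence \eqref{eqn:size} determines $\log M^\star(n,\epsilon)$ up to $o(1)$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{apx:size}.
\end{IEEEproof}

We now turn to linear codes, that is, codes whose $M=2^k$ codewords are obtained by multiplying the messages in $\mathbb F_2^k$ by a $k\times n$ matrix. Let $\elin(n,k)$ be their smallest error probability. We define
\begin{equation}
f_m(k)\triangleq\EE\bigl[2^{-D}\bigr],
\end{equation}
where $D$ is the dimension of the left kernel of a uniformly random $k\times m$ binary matrix. Then $\EE[1-f_L(k)]$ is the average error probability of random linear codes. For $m=k+t$ with $t$ fixed, it is classical~\cite[Ch.~3]{Kolchin} that, as $k\to\infty$,
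\begin{equation}\label{eqn:corank}
\Pr[D=d]\to2^{-d(d+t)}\,\frac{\prod_{i>d}(1-2^{-i})}{\prod_{i=1}^{d+t}(1-2^{-i})},\qquad d\ge\max\{0,-t\}.
\end{equation}
Therefore $s_t\triangleq\lim_{k\to\infty}f_{k+t}(k)$ exists. In particular, $s_0=0.6103\ldots$

\begin{theorem}\label{thm:linear}
As $n\to\infty$, uniformly in $k$,
\begin{equation}\label{eqn:lin-add}
\elin(n,k)=\EE\bigl[1-f_L(k)\bigr]+O\bigl(n^{-1}\log^2n\bigr)=\Pr[L<k]+o\bigl(n^{-1/2}\bigr).
\end{equation}
Consequently, the largest dimension of a linear code with error probability at most $\epsilon$ is $\lfloor k_n+\frac12+o(1)\rfloor$. If $k/n\to R\in(\Rcr,1-\delta)$ and $r\triangleq\frac{(1-R)(1-\delta)}{R\delta}$, then
\begin{equation}\label{eqn:lin-ratio}
\lim_{n\to\infty}\frac{\elin(n,k)}{p_k}=\sum_{t\in\mathbb Z}r^t(1-s_t)
\;>\;\sum_{t\in\mathbb Z}r^t\,h(2^{-t})=\lim_{n\to\infty}\frac{\eopt(n,2^k)}{p_k}.
\end{equation}
\end{theorem}
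\begin{IEEEproof}
See Appendix~\ref{apx:linear}.
\end{IEEEproof}

Random linear codes are thus asymptotically the best linear codes, and linear codes are not asymptotically optimal. Between the critical rate and capacity, their error probability exceeds the minimum by a factor that stays bounded away from one. At a fixed error probability they lose $(1-\gamma)\log e-\frac12\approx0.11$ bits, in addition to the loss from rounding the dimension.

\subsection{Example}

Let $M=2^k$, with $k$ and $n-k$ large, and suppose that exactly $k+t$ symbols are received. Table~\ref{tab:example} compares three probabilities of correct decoding: the bound from \eqref{eqn:trivial}, the limit for the best code, and the limit for the best linear code. With exactly $k$ received symbols, the meta-converse does not exclude error-free decoding, yet every code fails with probability at least $1/e-o(1)$.

\begin{table}[ht]
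\centering
\caption{Limiting probability of correct decoding with $2^k$ codewords and $k+t$ received symbols.}\label{tab:example}
\begin{tabular}{lccccc}
\hline
 & $t=-2$ & $t=-1$ & $t=0$ & $t=1$ & $t=2$\\
\hline
Meta-converse, $\min\{1,2^t\}$ & 0.2500 & 0.5000 & 1.0000 & 1.0000 & 1.0000\\
Best code, $1-h(2^{-t})$ & 0.2454 & 0.4323 & 0.6321 & 0.7869 & 0.8848\\
Best linear code, $s_t$ & 0.2206 & 0.3897 & 0.6103 & 0.7794 & 0.8826\\
\hline
\end{tabular}
\end{table}

Near capacity we average over $L$ with the local limit theorem. Up to terms $o(n^{-1/2})$, the three error probabilities are, in the order of the table,
\begin{equation}
\Pr[L<k]-p_k,\qquad \Pr[L<k]-(0.1099\ldots)\,p_k,\qquad \Pr[L<k].
\end{equation}
Almost nine tenths of the gap between the meta-converse and the best linear code is therefore due to the converse. At a fixed rate, take $\delta=1/2$ and $k/n\to0.4$, so that $r=3/2$. The three error probabilities are then asymptotic to $1.50\,p_k$, $3.32\,p_k$ and $3.41\,p_k$, with coefficients rounded to two decimals.

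\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We expose the coordinates one at a time. Let $(I_1,\ldots,I_n)$ be a uniformly random ordering of the coordinates, and let $Y_1,\ldots,Y_n$ be independent uniform bits, independent of the ordering. We write $\Fc_j$ for the $\sigma$-field generated by $(I_1,Y_1),\ldots,(I_j,Y_j)$. The list of surviving messages after $j$ steps is
\begin{equation}
\Lc_j\triangleq\bigl\{v:\ x_v(I_l)=Y_l\text{ for all }l\le j\bigr\}.
\end{equation}
By construction,
\begin{equation}\label{eqn:list}
1-\kappa_m(\Cc)=\Pr[\Lc_m=\emptyset],\qquad
\EE\bigl[|\Lc_{j+1}|\,\big|\,\Fc_j\bigr]=\tfrac12|\Lc_j|.
\end{equation}

For a nonempty set $A$ of messages and $j<n$, let $a_j(A)$ be the fraction of the $n-j$ unexposed coordinates on which all the codewords indexed by $A$ agree. The complementary count is an instance of the multi-word Hamming distance of~\cite{LMC}. If $A\subseteq\Lc_j$, then
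\begin{equation}\label{eqn:symmetry}
\Pr[A\subseteq\Lc_{j+1}\,|\,\Fc_j]=\Pr[A\cap\Lc_{j+1}=\emptyset\,|\,\Fc_j]=\tfrac12a_j(A).
\end{equation}
Indeed, binary words that all differ from $Y_{j+1}$ in a coordinate must agree with each other there.

Identity \eqref{eqn:symmetry} is the reason for the theorem. To cover more patterns than a random code, a code must contain sets $A$ that are eliminated all at once with probability less than $2^{-|A|}$. By \eqref{eqn:symmetry}, such sets also survive together with probability less than $2^{-|A|}$. After many steps, they have disappeared from the list.

We use three elementary facts. Let $i<j<n$, $w=j-i$ and $A\subseteq\Lc_i$. Then
\begin{align}
\Pr[A\subseteq\Lc_j\,|\,\Fc_i]&\le\bigl(\tfrac12a_i(A)\bigr)^w,\label{eqn:survive}\\
a_j(A)&\ge a_i(A)-\frac{w}{n-j},\label{eqn:drift}\\
(1-\phi)\phi^w&\le\frac1{w+1},\qquad 0\le\phi\le1.\label{eqn:phi}
\end{align}
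Eq.~\eqref{eqn:survive} holds because $w$ coordinates drawn without replacement all fall in a given set with probability no larger than when they are drawn with replacement. Eq.~\eqref{eqn:drift} holds because at most $w$ coordinates of agreement have been removed. Eq.~\eqref{eqn:phi} follows from $(w+1)\phi^w\le1+\phi+\cdots+\phi^w$.

We now fix $i\triangleq m-T-u$ and write $\EE_i$ for expectation conditioned on $\Fc_i$. We define
\begin{equation}
Z\triangleq2^{-(u+T)}|\Lc_i|,\qquad
G_t\triangleq\EE_i\Bigl[(1-2^{-t})^{|\Lc_{m-t}|}\Bigr],\quad 0\le t\le T,
\end{equation}
with $0^0=1$. Then $G_0=\Pr[\Lc_m=\emptyset\,|\,\Fc_i]$. More generally, $G_t$ is the conditional probability of an empty list when the last $t$ of the $m$ coordinates of every codeword are replaced by independent uniform bits.

\begin{lemma}\label{lem:step}
For $1\le t\le T$,
\begin{equation}
G_t-G_{t-1}\le\frac{e^Z}{u}+\frac{u+T}{2(n-m)}.
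\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $j=m-t$, $w=j-i$ and $\rho=2^{1-t}$, so that $u\le w\le u+T$. Mark each message with probability $\rho$, independently of the other messages and of all the variables above. Let $\Mc$ be the set of marked messages and let $B\triangleq\Mc\cap\Lc_j$.

Averaging over the marks gives $G_t=\EE_i[2^{-|B|}]$ and $G_{t-1}=\Pr[B\cap\Lc_{j+1}=\emptyset\,|\,\Fc_i]$. The event $B=\emptyset$ contributes equally to both. Hence \eqref{eqn:symmetry} yields
\begin{align}
G_t-G_{t-1}&=\EE_i\Bigl[\one\{B\ne\emptyset\}\bigl(2^{-|B|}-\tfrac12a_j(B)\bigr)\Bigr]\\
&\le\EE_i\bigl[\one\{B\neq\emptyset\}\Delta(B)\bigr]+\frac{u+T}{2(n-m)},\label{eqn:step-1}
\end{align}
where $\Delta(A)\triangleq\bigl(2^{-|A|}-\frac12a_i(A)\bigr)^+$ and \eqref{eqn:step-1} uses \eqref{eqn:drift}.

The numbers $\Delta(A)$ are $\Fc_i$-measurable, and $B=A$ implies both $A\subseteq\Mc$ and $A\subseteq\Lc_j$. By \eqref{eqn:survive},
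\begin{equation}\label{eqn:step-2}
\EE_i\bigl[\one\{B\neq\emptyset\}\Delta(B)\bigr]\le\sum_{\emptyset\ne A\subseteq\Lc_i}\Delta(A)\,\rho^{|A|}\bigl(\tfrac12a_i(A)\bigr)^w.
\end{equation}
If $\Delta(A)>0$, we may write $\frac12a_i(A)=\phi\,2^{-|A|}$ with $0\le\phi<1$. The corresponding term of \eqref{eqn:step-2} is
\begin{equation}
(1-\phi)\phi^w\bigl(\rho\,2^{-w-1}\bigr)^{|A|}\le\frac1u\,2^{-(u+T)|A|},
\end{equation}
by \eqref{eqn:phi} and because $t+w=u+T$. The sum in \eqref{eqn:step-2} is therefore at most
\begin{equation}
\frac1u\bigl(1+2^{-(u+T)}\bigr)^{|\Lc_i|}\le\frac{e^Z}{u}.
\end{equation}
Combining this with \eqref{eqn:step-1} proves the lemma.
\end{IEEEproof}

It remains to bound the end point $G_T$. By \eqref{eqn:list}, $\EE_i|\Lc_{m-T}|=2^TZ$. Let $x=2^{-T}\le\frac12$. Jensen's inequality and $\ln(1-x)\ge-x-x^2$ give
\begin{equation}\label{eqn:endpoint}
G_T\ge(1-x)^{Z/x}\ge e^{-Z}(1-Zx)\ge e^{-Z}-2^{-T}.
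\end{equation}
Summing Lemma~\ref{lem:step} over $t$ and using \eqref{eqn:endpoint}, we obtain
\begin{equation}\label{eqn:G0}
G_0\ge e^{-Z}-\frac{Te^Z}{u}-2^{-T}-\frac{T(u+T)}{2(n-m)}.
\end{equation}
Since $G_0\ge0$, the term $Te^Z/u$ in \eqref{eqn:G0} may be replaced by $\min\{e^{-Z},Te^Z/u\}$. This minimum is at most the geometric mean $\sqrt{T/u}$.

We finally take expectations. By \eqref{eqn:list}, $\EE[G_0]=1-\kappa_m(\Cc)$ and $\EE[Z]=\lambda_m$, so Jensen's inequality gives $\EE[e^{-Z}]\ge e^{-\lambda_m}$. This proves \eqref{eqn:main}. For large $\ell$, the bound \eqref{eqn:main-asym} follows by choosing $u=\lceil\ell^{2/3}\rceil$ and $T=\lceil\frac13\log\ell\rceil$. For the remaining values of $\ell$ it holds trivially once $c$ is large enough.

\begin{remark}
The error term in \eqref{eqn:main-asym} must depend on both $m$ and $n-m$. The repetition code with $m=1$ and the single parity-check code with $m=n-1$ both have $\lambda_m=1$ and $\kappa_m=1$.
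\end{remark}

\begin{remark}\label{rem:limits}
Independent codewords are not optimal in two closely related problems. First, \eqref{eqn:symmetry} requires a binary alphabet, and Theorem~\ref{thm:main} is false for ternary codes. A large uniform square matrix over $\mathbb F_3$ has corank $0$ with probability about $0.56$ and corank $1$ with probability about $0.42$. Ternary linear codes with $3^m$ codewords thus cover a fraction of about $0.70$ of the patterns, which exceeds $1-1/e$. Second, consider binary codes with $\lambda_m=2$ and a decoder that outputs two messages. Random linear codes succeed with limiting probability $2s_{-1}\approx0.779$, whereas independent codewords give $1-2e^{-2}\approx0.729$.
\end{remark}

\section{Connection to Previous Converse Results}\label{sec:connections}

We now compare the results of Section~\ref{sec:main} with earlier bounds, and apply Theorem~\ref{thm:main} to two further problems.

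\subsubsection{The meta-converse bound}
By~\cite[Th.~1]{VTGM}, the meta-converse for a fixed code is exact when the auxiliary output distribution is proportional to $\max_vW(y|x_v)$. On the BEC this distribution is supported on the projections $\Cc_S$. Relaxing the code to an arbitrary input distribution amounts to using \eqref{eqn:trivial}, and Theorem~\ref{thm:bec} measures what this step costs. With $\mathsf E$ and $\mathsf U$ as in \eqref{eqn:omega}, we have $(1-1/\lambda)^+=\Pr[1/\mathsf U\le\lambda]$ and $h(\lambda)=\Pr[\mathsf E/\mathsf U\le\lambda]$. The minimax meta-converse \eqref{eqn:mc} and the asymptotically exact expression \eqref{eqn:rc} are therefore
\begin{equation}
\Pr\Bigl[L+\log\frac1{\mathsf U}\le\log M\Bigr]
\qquad\text{and}\qquad
\Pr\Bigl[L+\log\frac1{\mathsf U}+\log\mathsf E\le\log M\Bigr],
\end{equation}
respectively. The relaxation omits the independent term $\log\mathsf E$, whose mean is $-\gamma\log e\approx-0.83$ bits.

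\subsubsection{The Barman-Fawzi bound}
On every channel, the best code has a probability of correct decoding at least $1-1/e$ times the value allowed by the minimax meta-converse~\cite{BF}. Consider the channel that reveals exactly $m$ uniformly chosen symbols, and let $M=2^m$. Under uniform inputs, the test that checks whether the input is consistent with the output always accepts the true joint distribution. It accepts with probability $1/M$ when input and output are independent. The meta-converse therefore allows a probability of correct decoding equal to one. By Theorem~\ref{thm:main}, the best code attains $1-1/e+o(1)$ as $\min\{m,n-m\}\to\infty$. This elementary channel is thus a worst case for the relaxation.

\subsubsection{Joint source-channel coding over symmetric channels}
Let the message $V$ have an arbitrary distribution $P_V$ on a finite set, so that decoding is a general Bayesian $M$-ary hypothesis test. Consider a memoryless channel that draws a state $\Theta\in[0,\frac12]$, flips the input with probability $\Theta$, and outputs the resulting bit together with $\Theta$. Every binary-input output-symmetric channel is equivalent to one of this form. The states $0$ and $\frac12$ correspond to noiseless and erased outputs.

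\begin{theorem}\label{thm:jscc}
Suppose that $\Pr[\Theta=0]>0$ and $\Pr[\Theta=\frac12]>0$. Let $\epsilon_{\mathrm{ens}}$ be the average error probability of independent uniform codewords of length $n$ under maximum a posteriori decoding. Then every code satisfies
\begin{equation}
\bar\epsilon(\Cc)\ge\epsilon_{\mathrm{ens}}-O\bigl(n^{-2/3}\sqrt{\log n}\bigr),
\end{equation}
where the implied constant depends only on $\Pr[\Theta=0]$ and $\Pr[\Theta=\frac12]$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{apx:jscc}.
\end{IEEEproof}

Random coding is thus optimal to within $o(n^{-1/2})$ for every source and every channel in this class. The class contains arbitrarily small perturbations of any binary-input symmetric channel. It does not contain the binary symmetric channel itself, for which the question remains open.

\subsubsection{Lossy source coding}
In binary erasure quantization~\cite{MY}, each source letter is an erasure with probability $\delta$ and a uniform bit otherwise. The encoder must find a binary codeword that matches all the unerased letters. The probability that it fails is $\EE[1-\kappa_L(\Cc)]$. Counting the source sequences covered by each codeword, as in~\cite[Th.~8]{KV} and~\cite[Th.~3]{VTGM}, gives the lower bound $\EE[(1-\lambda_L)^+]$. Theorem~\ref{thm:main} accounts for the overlap between codewords that this count ignores.

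\begin{corollary}\label{cor:lossy}
Uniformly in $M$, the smallest failure probability among codebooks of size $M$ is $\EE[e^{-\lambda_L}]+o(n^{-1/2})$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{apx:bec}.
\end{IEEEproof}

\appendices

\section{Proof of Theorem~\ref{thm:bec} and Corollary~\ref{cor:lossy}}\label{apx:bec}

We call $m$ \emph{central} if $\min\{m,n-m\}\ge\frac n2\min\{\delta,1-\delta\}$. The probability that $L$ is not central is exponentially small in $n$, and $\max_mp_m=O(n^{-1/2})$. For central $m$, Theorem~\ref{thm:main} gives $\kappa_m(\Cc)\le1-e^{-\lambda_m}+\eta$ with $\eta=O(n^{-1/3}\log n)$. Splitting the sum at $\mu2^{-m}=\sqrt\zeta$ into two geometric series shows that, for all $\mu,\zeta>0$,
\begin{equation}\label{eqn:geom}
\sum_{m\in\mathbb Z}\min\Bigl\{\mu2^{-m},\frac{\zeta}{\mu2^{-m}}\Bigr\}\le4\sqrt\zeta .
\end{equation}

For central $m$ we have $e_m(\Cc)\ge h(\lambda_m)-\eta/\lambda_m$. Since also $e_m(\Cc)\ge0$ and $h(\lambda)\le\lambda$,
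\begin{equation}
h(\lambda_m)-e_m(\Cc)\le\min\{\lambda_m,\eta/\lambda_m\}.
\end{equation}
Averaging over $L$ and using \eqref{eqn:geom} gives $\erc(n,M)-\bar\epsilon(\Cc)\le O(\sqrt{\eta/n})$ for every code. Together with \eqref{eqn:rc}, this proves \eqref{eqn:bec-add}.

We next prove \eqref{eqn:bec-ratio}. If $\log M>n(1-\delta/2)$, then \eqref{eqn:mc} shows that $\eopt(n,M)\to1$, and the claim follows. Otherwise, let $k=\lceil\log M\rceil$, so that $nR\le k\le n(1-\delta/2)+1$. For $k\le m<n$,
\begin{equation}\label{eqn:ratio}
\frac{p_{m+1}}{p_m}=\frac{(n-m)(1-\delta)}{(m+1)\delta}\le r\triangleq\frac{(1-R)(1-\delta)}{R\delta},
\end{equation}
and $r<2$ because $R>\Rcr$. Fix an integer $J\ge1$. We split the range of $m$ into three parts.
\begin{itemize}
\item For $m<k/2$, \eqref{eqn:trivial} gives $e_m(\Cc)\ge1-2^{1-k/2}\ge(1-o(1))h(\lambda_m)$.
\item For $k/2\le m\le k+J$, the quantity $\min\{m,n-m\}$ grows linearly in $n$, and $\lambda_m\ge2^{-J-1}$. Theorem~\ref{thm:main} gives $e_m(\Cc)\ge h(\lambda_m)-o(1)\ge(1-o(1))h(\lambda_m)$.
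\item The terms with $m>k+J$ contribute at most $p_k\sum_{t>J}(r/2)^t$ to $\erc(n,M)$, while $\erc(n,M)\ge p_k\,h(1/2)$.
\end{itemize}
The terms $o(1)$ are uniform in $m$, $M$ and $\Cc$. Therefore
\begin{equation}
1\ge\frac{\eopt(n,M)}{\erc(n,M)}\ge1-o(1)-\frac{1}{h(1/2)}\sum_{t>J}(r/2)^t .
\end{equation}
Letting $n\to\infty$ and then $J\to\infty$ proves \eqref{eqn:bec-ratio}.

For Corollary~\ref{cor:lossy}, independent uniform codewords have average failure probability at most $\EE[e^{-\lambda_L}]$. Conversely, for central $m$, Theorem~\ref{thm:main} and \eqref{eqn:trivial} give
\begin{equation}
e^{-\lambda_m}-\bigl(1-\kappa_m(\Cc)\bigr)\le\min\{\lambda_m,\eta,e^{-\lambda_m}\}\le\min\{\lambda_m,\sqrt\eta/\lambda_m\},
\end{equation}
where we used $\min\{\eta,e^{-\lambda}\}\le\sqrt\eta\,e^{-\lambda/2}$ and $\lambda e^{-\lambda/2}\le1$. By \eqref{eqn:geom}, the average over $L$ is at most $O(\eta^{1/4}n^{-1/2})=o(n^{-1/2})$.

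\section{Proof of Corollary~\ref{cor:size}}\label{apx:size}

Let $F(j)\triangleq\Pr[L\le j]$ and $x=\log M$. Since $h(\lambda)=1-\int_0^1e^{-\lambda s}\,\mathrm ds=\Pr[\mathsf E\le\lambda\mathsf U]$, we have
\begin{equation}\label{eqn:rc-xi}
\erc(n,M)=\Pr[L+\xi\le x]=\EE\bigl[F(\lfloor x-\xi\rfloor)\bigr].
\end{equation}
From $\EE[\ln\mathsf E]=-\gamma$ and $\EE[\ln\mathsf U]=-1$ it follows that $\EE[\xi]=(1-\gamma)\log e$. Hence
\begin{equation}
\beta(x)\triangleq\EE\lfloor x-\xi\rfloor+\tfrac12=x-(1-\gamma)\log e+\omega(x).
\end{equation}

We first bound $\omega$. The series $\frac12-\mathrm{frac}(y)=\sum_{l\ge1}\frac{\sin2\pi ly}{\pi l}$ converges boundedly at all noninteger $y$, and $\xi$ has a density. We may therefore take expectations term by term. With $\tau_l=2\pi l/\ln2$,
\begin{equation}
c_l\triangleq\bigl|\EE\,e^{2\pi\mathrm il\xi}\bigr|=\frac{|\Gamma(1+\mathrm i\tau_l)|}{|1-\mathrm i\tau_l|}
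=\Bigl(\frac{\pi\tau_l}{(1+\tau_l^2)\sinh\pi\tau_l}\Bigr)^{1/2}.
\end{equation}
Evaluation gives $c_1<5.5\cdot10^{-7}$ and $\sum_{l\ge2}c_l<10^{-12}$. Thus $|\omega|\le\sum_lc_l/(\pi l)<2\cdot10^{-7}$ and $|\omega'|\le2\sum_lc_l<2\cdot10^{-6}$. In particular, $\beta$ is continuous and increasing, with slope close to one.

Let $\sigma^2=n\delta(1-\delta)$ and let $\varphi$ be the standard normal density. The third cumulant of $L$ is $(2\delta-1)\sigma^2$. The Edgeworth expansion for lattice distributions~\cite[Sec.~XVI.4]{Feller} states that, uniformly over integers $j$,
\begin{equation}
F(j)=\Phi(y_j)-\frac{2\delta-1}{6\sigma}(y_j^2-1)\varphi(y_j)+o(1/\sigma),\qquad y_j\triangleq\frac{j+\frac12-n(1-\delta)}{\sigma}.
\end{equation}
By the definition of $k_n$ in \eqref{eqn:kn}, a first-order expansion around $z$ gives, uniformly for bounded $j-k_n$,
\begin{equation}\label{eqn:edge}
F(j)=\epsilon+\frac{\varphi(z)}{\sigma}\bigl(j+\tfrac12-k_n+o(1)\bigr).
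\end{equation}
Moreover, $|F(j)-F(j')|=O(|j-j'|/\sigma)$ for all $j,j'$, and $\xi$ is integrable. Dominated convergence in \eqref{eqn:rc-xi} then yields, uniformly for bounded $x-k_n$,
\begin{equation}
\erc(n,M)=\epsilon+\frac{\varphi(z)}{\sigma}\bigl(\beta(x)-k_n+o(1)\bigr).
\end{equation}

The function $\erc(n,M)$ increases with $M$, and by \eqref{eqn:bec-add} it differs from $\eopt(n,M)$ by $o(1/\sigma)$ uniformly in $M$. Fix $\zeta>0$. For large $n$ we conclude that $\eopt(n,M)>\epsilon$ whenever $\beta(\log M)\ge k_n+\zeta$, and that $\eopt(n,M)<\epsilon$ whenever $\beta(\log M)\le k_n-\zeta$. Near $k_n$, the logarithms of consecutive integers differ by $o(1)$. Hence $\beta(\log M^\star(n,\epsilon))=k_n+o(1)$, which is \eqref{eqn:size}.

\section{Proof of Theorem~\ref{thm:linear}}\label{apx:linear}

We first record some properties of $f$. Adding a row to a matrix cannot reduce the dimension of its left kernel, so $f_t(d)$ is nonincreasing in $d$. We have $f_0(d)=2^{-d}$ and $f_t(0)=1$. Conditioning on whether the first column is zero gives, for $t,d\ge1$,
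\begin{equation}\label{eqn:f-rec}
f_t(d)=2^{-d}f_{t-1}(d)+(1-2^{-d})f_{t-1}(d-1).
\end{equation}
Since $D\ge k-m$ and $\EE[2^D-1]=(2^k-1)2^{-m}$,
\begin{equation}\label{eqn:f-tails}
f_m(k)\le2^{m-k},\qquad 1-f_m(k)\le2^{k-m}.
\end{equation}
Finally, $1-f_m(k)$ is the probability that an additional uniform column increases the rank. The rank eventually reaches $k$, and therefore
\begin{equation}\label{eqn:f-area}
\sum_{m\ge0}\bigl(1-f_m(k)\bigr)=k.
\end{equation}

The next lemma is the counterpart of Theorem~\ref{thm:main} for linear codes.

\begin{lemma}\label{lem:linear}
Let $\Cc$ be a linear code with $2^k$ messages, and let $m<n$. For all positive integers $u,T$ with $u+T\le m$ and $T\ge m-k$,
\begin{equation}\label{eqn:lin-lemma}
1-e_m(\Cc)\le f_m(k)+2^{m-k-T}+T\Bigl(\frac4u+\frac u{n-m}\Bigr).
\end{equation}
\end{lemma}
\begin{IEEEproof}
We expose the coordinates in random order, as in Section~\ref{sec:proof}. Let $\Kc_j$ be the subspace of messages whose codewords vanish on $I_1,\ldots,I_j$, and let $D_j$ be its dimension. Then $1-e_m(\Cc)=\EE[2^{-D_m}]$. For a subspace $K$, let $b_j(K)$ be the fraction of unexposed coordinates on which all the codewords of $K$ vanish. Given $\Fc_j$, we have $D_{j+1}=D_j$ with probability $b_j(\Kc_j)$, and $D_{j+1}=D_j-1$ otherwise.

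Define $H_t\triangleq\EE[f_t(D_{m-t})]$, so that $H_0=1-e_m(\Cc)$. Let $1\le t\le T$ and $j=m-t$. By \eqref{eqn:f-rec},
\begin{align}
H_{t-1}-H_t&=\EE\Bigl[\one\{D_j\ge1\}\bigl(2^{-D_j}-b_j(\Kc_j)\bigr)\bigl(f_{t-1}(D_j-1)-f_{t-1}(D_j)\bigr)\Bigr]\\
&\le\frac{u}{n-m}+\sum_{d\ge1}\EE\Bigl[\one\{D_j=d\}\bigl(2^{-d}-b_{j-u}(\Kc_j)\bigr)^+\Bigr].\label{eqn:lin-step}
\end{align}
Here we used that the difference of values of $f_{t-1}$ lies in $[0,1]$, and that $b_j$ satisfies the same inequality \eqref{eqn:drift} as $a_j$.

If $D_j=d$, then $D_{j-u}\le d+u$ and $\Kc_j$ is a $d$-dimensional subspace of $\Kc_{j-u}$. A binary space of dimension at most $d+u$ has at most $2^{du}/\prod_{l\ge1}(1-2^{-l})<4\cdot2^{du}$ subspaces of dimension $d$. Given $\Fc_{j-u}$, each such subspace $K$ is contained in $\Kc_j$ with probability at most $b_{j-u}(K)^u$. Only subspaces with $b_{j-u}(K)=\phi\,2^{-d}$ and $\phi<1$ contribute. By \eqref{eqn:phi}, the $d$th term of the sum in \eqref{eqn:lin-step} is at most
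\begin{equation}
4\cdot2^{du}\max_{0\le\phi\le1}2^{-d}(1-\phi)\bigl(\phi\,2^{-d}\bigr)^u\le\frac{4\cdot2^{-d}}{u}.
\end{equation}
Summing over $d$ and $t$ gives $H_0\le H_T+T\bigl(4/u+u/(n-m)\bigr)$.

Let $d_0=k-m+T\ge0$. Since $D_{m-T}\ge d_0$, we have $H_T\le f_T(d_0)$. The first $m-T$ columns of a uniform $k\times m$ matrix are linearly independent with probability at least $1-2^{-d_0}$, in which case their left kernel has dimension $d_0$. Thus $f_m(k)\ge f_T(d_0)-2^{-d_0}$, and \eqref{eqn:lin-lemma} follows.
\end{IEEEproof}

Suppose that $\min\{m,n-m\}$ is at least a fixed positive fraction of $n$ and that $m\le k+\log n$. Lemma~\ref{lem:linear} with $u=\lceil\sqrt n\rceil$ and $T=\lceil2\log n\rceil$ gives
\begin{equation}\label{eqn:lin-central}
e_m(\Cc)\ge1-f_m(k)-O\bigl(n^{-1/2}\log n\bigr).
\end{equation}
We use \eqref{eqn:lin-central} for central $m$ with $|m-k|\le\log n$. For $|m-k|>\log n$, \eqref{eqn:trivial} and \eqref{eqn:f-tails} give $1-f_m(k)-e_m(\Cc)\le2^{-|m-k|}$. Averaging over $L$ yields
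\begin{equation}
\elin(n,k)\ge\EE[1-f_L(k)]-O(n^{-1}\log^2n).
\end{equation}
The random linear ensemble gives $\elin(n,k)\le\EE[1-f_L(k)]$, so the first equality in \eqref{eqn:lin-add} holds.

For the second equality, let $g_m\triangleq1-f_m(k)-\one\{m<k\}$ for $m\ge0$. By \eqref{eqn:f-tails} and \eqref{eqn:f-area}, $|g_m|\le2^{-|m-k|}$ and $\sum_mg_m=0$. The local limit theorem gives $|p_m-p_k|\le o(n^{-1/2})+O(|m-k|/n)$, uniformly in $m$ and $k$. Hence
\begin{equation}
\EE[1-f_L(k)]-\Pr[L<k]=\sum_{m\ge0}(p_m-p_k)\,g_m=o(n^{-1/2}).
\end{equation}
The statement on the largest dimension follows from \eqref{eqn:edge} with $j=k-1$ and the monotonicity of $F$.

Finally, let $k/n\to R\in(\Rcr,1-\delta)$, so that $1<r<2$. For each fixed $t$, we have $p_{k+t}/p_k\to r^t$. The ratio $p_{m+1}/p_m$ decreases with $m$. Fix $r_-$ and $r_+$ with $1<r_-<r<r_+<2$. For large $n$, it follows that $p_{k+t}/p_k\le r_+^t$ for $t\ge0$ and $p_{k+t}/p_k\le r_-^t$ for $t<0$. Both $h(2^{-t})$ and $1-f_{k+t}(k)$ are at most $\min\{1,2^{-t}\}$. Dominated convergence gives
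\begin{equation}
\frac{\erc(n,2^k)}{p_k}\to\sum_tr^th(2^{-t}),\qquad
\frac{\EE[1-f_L(k)]}{p_k}\to\sum_tr^t(1-s_t).
\end{equation}
By \eqref{eqn:bec-ratio}, the first limit is also that of $\eopt(n,2^k)/p_k$. The second limit bounds $\limsup\elin(n,k)/p_k$ from above. It also bounds $\liminf\elin(n,k)/p_k$ from below, by \eqref{eqn:lin-central} applied to $m=k+t$ for each fixed $t$, together with Fatou's lemma.

It remains to compare the two sums. Applying Theorem~\ref{thm:main} to each code of the random linear ensemble gives $1-s_t\ge h(2^{-t})$ for every $t$. The inequality is strict at $t=0$, since \eqref{eqn:corank} gives $s_0<0.62<1-1/e$. This proves \eqref{eqn:lin-ratio}.

\section{Proof of Theorem~\ref{thm:jscc}}\label{apx:jscc}

Let $\Jc$ be the set of coordinates whose state is $0$ or $\frac12$, and let $N=|\Jc|$. We condition on $\Jc$ and on the states $\Theta_i$ for $i\notin\Jc$. The number $L$ of noiseless coordinates is then binomial with parameters $(N,q)$, where $q\triangleq\Pr[\Theta=0\,|\,\Theta\in\{0,\frac12\}]\in(0,1)$. Given $L=m$, these coordinates form a uniform subset of $\Jc$ of size $m$.

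For a word $x$ and a binary vector $y$ indexed by the complement of $\Jc$, define
\begin{equation}
\Lambda(x,y)\triangleq\prod_{i\notin\Jc}2\,\Theta_i^{\one\{x(i)\ne y_i\}}(1-\Theta_i)^{\one\{x(i)=y_i\}}.
\end{equation}
Let $\tilde Y$ be uniform. The law of $\Lambda(x,\tilde Y)$ has mean one and does not depend on $x$. It coincides with the law of $\Lambda(X,y)$ for uniform $X$ and any fixed $y$. For $w>0$, let $\pi_v(w)\triangleq\Pr[P_V(v)\Lambda(x,\tilde Y)>w]$ and $\mu(w)\triangleq\sum_v\pi_v(w)$. These quantities do not depend on the code, and
\begin{equation}\label{eqn:mu}
\int_0^\infty\mu(w)\,\mathrm dw=1.
\end{equation}

Let $\Cc^{y,w}$ be the code of length $N$ formed by the restrictions to $\Jc$ of the codewords $x_v$ with $P_V(v)\Lambda(x_v,y)>w$. The size of $\Cc^{\tilde Y,w}$ has mean $\mu(w)$. Maximum a posteriori decoding is correct with probability $\sum_y\max_vP_V(v)W(y|x_v)$, the sum running over all channel outputs. Writing each maximum as the integral over $w$ of the indicator that it exceeds $w$, we find that the conditional probability of correct decoding given $L=m$ is
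\begin{equation}\label{eqn:layer}
\int_0^\infty2^m\,\EE\bigl[\kappa_m(\Cc^{\tilde Y,w})\bigr]\,\mathrm dw .
\end{equation}

Values of $w$ with $\mu(w)=0$ contribute nothing to \eqref{eqn:layer}. For the others, let $\lambda=\mu(w)2^{-m}$. Suppose that $N\ge\frac n2\Pr[\Theta\in\{0,\frac12\}]$ and $\min\{m,N-m\}\ge\frac N2\min\{q,1-q\}$. These conditions fail with exponentially small probability. When they hold, Theorem~\ref{thm:main}, the bound \eqref{eqn:trivial} and the concavity of $1-e^{-\lambda}$ give
\begin{equation}
\EE\bigl[\kappa_m(\Cc^{\tilde Y,w})\bigr]\le\min\{\lambda,\,1-e^{-\lambda}+\eta\}\le1-e^{-\lambda}+\min\{\lambda^2,\eta\},
\end{equation}
with $\eta=O(n^{-1/3}\log n)$. For independent uniform codewords, the ensemble average of the left-hand side is
\begin{equation}
1-\prod_v\bigl(1-\pi_v(w)2^{-m}\bigr)\ge1-e^{-\lambda}.
\end{equation}
Since $2^m=\mu(w)/\lambda$, the value of \eqref{eqn:layer} for $\Cc$ exceeds its ensemble average by at most
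\begin{equation}
\int_0^\infty\mu(w)\min\Bigl\{\mu(w)2^{-m},\frac{\eta}{\mu(w)2^{-m}}\Bigr\}\,\mathrm dw .
\end{equation}
We average this bound over $m$, whose conditional probabilities are $O(n^{-1/2})$. By \eqref{eqn:geom} and \eqref{eqn:mu}, the result is $O(\sqrt{\eta/n})$. Removing the conditioning on $\Jc$ and on the remaining states completes the proof.

\begin{thebibliography}{99}

\bibitem{Elias}
P.~Elias, ``Coding for two noisy channels,'' in \emph{Proc. 3rd London Symp. Information Theory}, 1955, pp.~61--76.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.

\bibitem{AW}
Y.~Altu\u{g} and A.~B. Wagner, ``On exact asymptotics of the error probability in channel coding: Symmetric channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~67, no.~2, 2021.

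\bibitem{Moulin}
P.~Moulin, ``The log-volume of optimal codes for memoryless channels, asymptotically within a few nats,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017.

\bibitem{Honda}
J.~Honda, ``Exact asymptotics for the random coding error probability,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2015.

\bibitem{VTGM}
G.~Vazquez-Vilar, A.~Tauste~Campo, A.~Guill\'en~i~F\`abregas, and A.~Martinez, ``Bayesian $M$-ary hypothesis testing: The meta-converse and Verd\'u-Han bounds are tight,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~5, pp.~2324--2333, 2016.

\bibitem{Matthews}
W.~Matthews, ``A linear program for the finite block length converse of Polyanskiy--Poor--Verd\'u via nonsignaling codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~12, 2012.

\bibitem{EF}
N.~Elkayam and M.~Feder, ``A pairwise-error-probability framework for one-shot information theory,'' arXiv:2608.06577, 2026.

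\bibitem{Pol13}
Y.~Polyanskiy, ``Saddle point in the minimax converse for channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, pp.~2576--2595, 2013.

\bibitem{VGV}
G.~Vazquez-Vilar, A.~Guill\'en~i~F\`abregas, and S.~Verd\'u, ``The error probability of generalized perfect codes via the meta-converse,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~9, 2019.

\bibitem{BF}
S.~Barman and O.~Fawzi, ``Algorithmic aspects of optimal channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{Slepian}
D.~Slepian, ``A class of binary signaling alphabets,'' \emph{Bell Syst. Tech. J.}, vol.~35, no.~1, pp.~203--234, 1956.

\bibitem{LMC}
H.-Y. Lin, S.~M. Moser, and P.-N. Chen, ``Weak flip codes and their optimality on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~7, 2018.

\bibitem{ASZ}
N.~Alon, V.~Sivashankar, and D.~G. Zhu, ``Maximum shattering,'' arXiv preprint, 2024.

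\bibitem{FL}
S.~Franz and M.~Leone, ``Replica bounds for optimization problems and diluted spin systems,'' \emph{J. Stat. Phys.}, vol.~111, pp.~535--564, 2003.

\bibitem{Montanari}
A.~Montanari, ``Tight bounds for LDPC and LDGM codes under MAP decoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~9, pp.~3221--3246, 2005.

\bibitem{Talagrand}
M.~Talagrand, \emph{Mean Field Models for Spin Glasses}, vol.~II. Springer, 2011.

\bibitem{Kolchin}
V.~F. Kolchin, \emph{Random Graphs}. Cambridge University Press, 1999.

\bibitem{MY}
E.~Martinian and J.~S. Yedidia, ``Iterative quantization using codes on graphs,'' in \emph{Proc. 41st Allerton Conf. Communication, Control, and Computing}, 2003.

\bibitem{KV}
V.~Kostina and S.~Verd\'u, ``Fixed-length lossy compression in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~6, pp.~3309--3338, 2012.

\bibitem{Feller}
W.~Feller, \emph{An Introduction to Probability Theory and Its Applications}, vol.~II, 2nd~ed. Wiley, 1971.

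\end{thebibliography}

\end{document}
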